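\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Og}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Inscribed cross-polytopes and extraspecial groups]{Inscribed cross-polytopes and classifying spaces of extraspecial $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A20, 55R40, 55M20}
\keywords{square peg problem, cross-polytope, equipartition, extraspecial groups}

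\begin{document}

\begin{abstract}
The square peg problem in dimension $n$ asks whether every smoothly embedded sphere in $\R^n$ contains the vertices of a regular cross-polytope. The answer was known to be positive for $n=2$ and, for smooth convex bodies, when $n$ is an odd prime power. We give a positive answer for all $C^1$ spheres whenever $n$ is a power of two, in particular in $\R^4$. In the same dimensions we show that a measure can be cut into $2n$ equal parts by the cones over the facets of a cube. Both results follow from the nonvanishing of a Stiefel--Whitney class, which we detect on the quotient of $\SO_n$ by an extraspecial $2$-group.
\end{abstract}

\maketitle

\section{Introduction}

Peg problems ask whether a closed hypersurface must pass through the vertices of a polytope of a prescribed shape. A \emph{regular cross-polytope} in $\R^n$ is the convex hull of $2n$ points $x\pm re_1,\dots,x\pm re_n$, where $r>0$ and $(e_1,\dots,e_n)$ is an orthonormal basis. It is \emph{inscribed} in a hypersurface, or in the body that the hypersurface bounds, if all of these points lie on the hypersurface. It is known that
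\begin{enumerate}
\item every smooth Jordan curve has an inscribed square (Schnirelmann \cite{Sch});
\item every smooth convex body in $\R^3$ has an inscribed regular octahedron (Makeev \cite{Mak03});
\item every smooth convex body in $\R^n$ has an inscribed regular cross-polytope, provided that $n$ is an odd prime power (Karasev \cite{Kar09}).
\end{enumerate}
What happens in the other dimensions? The question goes back at least to Guggenheimer \cite{Gug}, whose argument for all $n$ is not regarded as complete. See Klee--Wagon \cite[Chapter 11]{KW} and Matschke \cite{Mat11,Mat14} for the history. Centrally symmetric convex bodies are covered in every dimension by the theorem of Yamabe--Yujob\^o \cite{YY}, and simple polytopes in $\R^3$ were treated by Akopyan--Karasev \cite{AK}. As far as we know, no even dimension $n\ge4$ has been settled without a symmetry assumption, even for smooth convex bodies.

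There is a companion problem for measures. A point $x$ and an orthonormal basis $(e_1,\dots,e_n)$ determine $2n$ cones
\begin{equation}\label{eq:cones}
C_i^{\pm}=\{y\in\R^n:\ \pm\ip{y-x}{e_i}\ge|\ip{y-x}{e_j}|\ \text{ for all } j\},
\end{equation}
the cones over the facets of a cube centered at $x$. We call them a \emph{cubical fan}. Can every measure be divided equally by a cubical fan? For $n=2$ this is the classical quartering by two perpendicular lines. Makeev \cite{Mak88} answered the question positively for $n=3$, and Karasev \cite{Kar10} for odd prime powers.

We solve both problems when $n$ is a power of two, and prove a weaker statement in every dimension. By a \emph{$C^1$ domain} we mean a compact $n$-dimensional $C^1$ submanifold with boundary of $\R^n$.

\begin{thm}\label{thm:main}
Let $n\ge2$.
\begin{enumerate}
\item If $n$ is a power of two, then every $C^1$ domain in $\R^n$ with odd Euler characteristic has an inscribed regular cross-polytope. In particular, so does every $C^1$ embedded $(n-1)$-sphere, and every convex body with $C^1$ boundary.
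\item If $n$ is a power of two and $\mu$ is a Borel probability measure on $\R^n$ that vanishes on hyperplanes, then there is a cubical fan all of whose cones have measure $1/(2n)$.
\item For arbitrary $n$, every convex body in $\R^n$ with $C^1$ boundary has $n$ mutually perpendicular chords with a common interior midpoint whose lengths take at most $\alpha(n)$ values. Here $\alpha(n)$ is the number of ones in the binary expansion of $n$.
\end{enumerate}
\end{thm}

Together with Karasev's theorem, part (1) settles the problem for smooth convex bodies in all prime power dimensions. It does not require the sphere to be isotopic to a round one, so for $n=4$ it is independent of the smooth Schoenflies problem. Part (3) refines the existence of inscribed ``hyperrhombs'' studied by Hadwiger--Larman--Mani \cite{HLM}.

Behind Theorem \ref{thm:main} are two statements about the space of possible axes of a cross-polytope. A \emph{cross} is an unordered set of $n$ mutually perpendicular lines through the origin of $\R^n$. Let $\cB_n\subset \Og_n$ be the group of signed permutation matrices. It acts by permuting coordinates, ignoring the signs, on $W=\R^n/\R(1,\dots,1)$. Put
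\begin{align*}
M_n&:=\Og_n/\cB_n=\{\text{crosses in }\R^n\},\\
\xi_n&:=\Og_n\times_{\cB_n}W .
\end{align*}
Thus $\xi_n\to M_n$ is a vector bundle of rank $n-1$. Its fiber over a cross is the space of real functions on the $n$ lines, modulo constants.

\begin{thm}\label{thm:class}
The class $w_{n-1}(\xi_n)\in H^{n-1}(M_n;\F_2)$ is nonzero if and only if $n$ is a power of two.
\end{thm}

More generally, let $\bn=(n_1,\dots,n_s)$ be positive integers with sum $n$. The manifold
\[
M_\bn:=\Og_n/(\cB_{n_1}\times\dots\times\cB_{n_s})
\]
parametrizes crosses whose lines are sorted into labeled groups of sizes $n_1,\dots,n_s$. Let $\xi_\bn\to M_\bn$ be the bundle of functions on the lines, modulo those that are constant on each group. It has rank $n-s$.

\begin{thm}\label{thm:blocks}
If every $n_j$ is a power of two, then $w_{n-s}(\xi_\bn)\neq0$.
\end{thm}

The method of proof comes from the work of Chen and Gu \cite{CG} on the topological complexity of enumerative problems. They pull their problem back to a homogeneous space $G/\Gamma$, where $G$ is a compact Lie group and $\Gamma$ is a $p$-group of symmetries of one special object. They show that the characteristic classes of $G$ restrict to a regular sequence in $H^*(B\Gamma;\F_p)$. The Eilenberg--Moore spectral sequence then tells exactly which classes of $B\Gamma$ survive on $G/\Gamma$. We do this with $G=\SO_n$ and a group of symmetries of the cross-polytope.

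The difficulty is the choice of $\Gamma$. The groups in \cite{CG} are elementary abelian. So is the group $(\Z/p)^k$ that Karasev \cite{Kar09,Kar10} uses for odd $p$; he studies orbits of $(\Z/2)^k$ in \cite{KarZ2}. But when $p=2$, no elementary abelian group detects $w_{n-1}(\xi_n)$, as Remark \ref{rem:abelian} shows. We use instead the extraspecial group of order $2n^2$, for which the required regular sequence was found by Quillen \cite{Qui}. This group contains two copies of $(\Z/2)^k$ that act on $\R^n$ by isomorphic representations. One permutes the coordinate axes transitively and the other fixes each axis. Comparing the two shows that our class survives. Musin \cite{Mus} has recently proved a Borsuk--Ulam theorem for the same action of $\cB_n$ on $\Og_n$, with a different target representation and by a different method.

We do not solve the peg problem when $n$ is not a prime power, the first such dimension being $n=6$, and we do not treat bodies with corners. The first restriction reflects a limit of the method. If $n$ is neither a prime power nor twice a prime power, then a theorem of Avvakumov--Kudrya \cite{AvK}, applied to the space of ordered crosses, gives a nowhere vanishing section of $\xi_n$. A proof in those dimensions would have to use more than the symmetry of the problem.

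\section{Preliminary results}

All cohomology has coefficients in $\F_2$. For a real representation $U$ of a finite group $\Gamma$, we write $w_j(U)\in H^j(B\Gamma)$ for its Stiefel--Whitney classes.

\subsection{General results about zeros of sections}

In each application, some of the equations are solved by moving the center or changing the size, and the others by rotating the cross. The following standard argument combines the two.

\begin{prop}\label{pro:zero}
Let $M$ be a closed connected manifold and $\xi\to M$ a real vector bundle of rank $d$ with $w_d(\xi)\ne0$. Let $B\subset\R^m$ be a convex body. Suppose that $\Phi\colon B\times M\to\R^m$ is continuous, has no zero on $\partial B\times M$, and that for some $c\in M$ the map
\[
\Phi(\cdot,c)/|\Phi(\cdot,c)|\colon\partial B\to S^{m-1}
\]
has odd degree. Then every continuous section $\Psi$ of the pullback of $\xi$ to $B\times M$ has a zero in common with $\Phi$.
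\end{prop}

\begin{proof}
Suppose not. Then the open sets $U=\{\Phi\ne0\}$ and $U'=\{\Psi\ne0\}$ cover $B\times M$. Let $u\in H^m(B\times M,U)$ be the pullback under $\Phi$ of the generator of $H^m(\R^m,\R^m\setminus0)$. Let $u'\in H^d(B\times M,U')$ be the pullback under $\Psi$ of the Thom class of $\xi$. Then
\[
uu'\in H^{m+d}(B\times M,U\cup U')=0 .
\]
Let $\beta$ generate $H^m(B,\partial B)$. By the K\"unneth theorem, $H^m(B\times M,\partial B\times M)$ is generated by $\beta\times1$. Since the degree is odd, $u$ restricts to this generator. The class $u'$ restricts to $1\times w_d(\xi)$ in $H^d(B\times M)$. So $uu'$ restricts to $\beta\times w_d(\xi)$ in $H^{m+d}(B\times M,\partial B\times M)$. This class is nonzero, a contradiction.
\end{proof}

\begin{prop}[Hopf; see {\cite[\S6]{Mil}}]\label{pro:hopf}
For a $C^1$ domain $\Omega\subset\R^n$, the outer Gauss map $\partial\Omega\to S^{n-1}$ has degree $\chi(\Omega)$.
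\end{prop}

The reference treats smooth domains. The $C^1$ case follows by approximating a defining function of $\Omega$ in the $C^1$ topology by a smooth one, which changes neither side of the equality.

\subsection{On the cohomology of extraspecial $2$-groups}

Let $n=2^k$ with $k\ge1$. We begin with the regular representation $\rho$ of $A=(\Z/2)^k$. The ring $H^*(BA)$ is a polynomial ring in $k$ variables, and $w(\rho)=\prod_\ell(1+\ell)$, where $\ell$ runs over all linear forms over $\F_2$. These forms make up an additive group, so the polynomial with them as roots is additive:
\begin{equation}\label{eq:dickson}
\prod_\ell(T+\ell)=T^n+\sum_{i=0}^{k-1}d_i\,T^{2^i}.
\end{equation}
The coefficients $d_i$ are the Dickson invariants \cite{Wil}. Hence $w_{n-2^i}(\rho)=d_i$ for $0\le i<k$, and the other classes of positive degree vanish.

\begin{lem}\label{lem:dickson}
The class $w_{n-1}(\rho)$ does not lie in the ideal of $H^*(BA)$ generated by the classes $w_j(\rho)$ with $1\le j\le n-2$.
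\end{lem}

\begin{proof}
We must show that $d_0\notin(d_1,\dots,d_{k-1})$. The $k-1$ homogeneous polynomials $d_1,\dots,d_{k-1}$ have a common zero $z\ne0$ in $\overline{\F}_2^{\,k}$. If $d_0(z)=0$ as well, then \eqref{eq:dickson} becomes $T^n$ at $z$. Every linear form would then vanish at $z$, which is impossible.
\end{proof}

Index the standard basis of $\R^n$ as $\epsilon_v$ with $v\in\F_2^k$. For $a,b\in\F_2^k$ define signed permutation matrices by
\[
X_a\epsilon_v=\epsilon_{v+a},\qquad Z_b\epsilon_v=(-1)^{b\cdot v}\epsilon_v .
\]
They satisfy $Z_bX_a=(-1)^{a\cdot b}X_aZ_b$. Therefore
\begin{equation}\label{eq:gamma}
\Gamma_k:=\{\pm X_aZ_b:\ a,b\in\F_2^k\}\subset\cB_n
\end{equation}
is a group of order $2^{1+2k}$. It is the extraspecial group associated with the split quadratic form $(a,b)\mapsto a\cdot b$. Its representation $V=\R^n$ is the unique irreducible real representation in which the center acts nontrivially.

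Recall that homogeneous elements $y_1,\dots,y_m$ of positive degree in a graded commutative $\F_2$-algebra form a \emph{regular sequence} if each $y_i$ is a non-zero-divisor modulo $(y_1,\dots,y_{i-1})$. We use the split case of the following theorem of Quillen.

\begin{thm}[{\cite[Theorem 5.11]{Qui}}]\label{thm:quillen}
The nonzero Stiefel--Whitney classes of $V$ of positive degree are $w_n(V)$ and $w_{n-2^i}(V)$ for $0\le i<k$. These $k+1$ classes form a regular sequence in $H^*(B\Gamma_k)$.
\end{thm}

\subsection{Cohomology of $\SO_n$ homogeneous spaces}

Let $\Gamma\subset\SO_n$ be any finite subgroup and let $V=\R^n$ be the corresponding representation. The classifying map $cl$ of the cover $\SO_n\to\SO_n/\Gamma$ fits into a fibration
\begin{equation}\label{eq:fibration}
\SO_n/\Gamma\xrightarrow{\ cl\ }B\Gamma\longrightarrow B\SO_n .
\end{equation}
The next result adapts the proposition on $\mathrm{PU}_n/\Gamma$ in \cite[\S2.3]{CG}. We allow $\Gamma$ to be nonabelian, and we allow some of the characteristic classes to vanish. The map $cl^*$ then need not be surjective, but its kernel is still the expected one.

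\begin{prop}\label{pro:kernel}
Suppose that the nonzero classes among $w_2(V),\dots,w_n(V)$ form a regular sequence in $H^*(B\Gamma)$. Then the kernel of
\[
cl^*\colon H^*(B\Gamma)\to H^*(\SO_n/\Gamma)
\]
is the ideal $I=(w_2(V),\dots,w_n(V))$.
\end{prop}

\begin{proof}
Write $R=H^*(B\SO_n)=\F_2[w_2,\dots,w_n]$ and $S=H^*(B\Gamma)$. The base of \eqref{eq:fibration} is simply connected and all three spaces have finite type. So there is an Eilenberg--Moore spectral sequence of algebras \cite[Chapter 7]{McC}
\[
E_2^{s,t}=\operatorname{Tor}_R^{s,t}(\F_2,S)\ \Longrightarrow\ H^{s+t}(\SO_n/\Gamma).
\]
It is concentrated in the columns $s\le0$, and $d_r$ raises $s$ by $r$. The map $cl^*$ is the edge homomorphism
\begin{equation}\label{eq:edge}
S\twoheadrightarrow S/I=E_2^{0,*}\twoheadrightarrow E_\infty^{0,*}\hookrightarrow H^*(\SO_n/\Gamma).
\end{equation}

The Koszul resolution of $\F_2$ over $R$ shows that $E_2$ is the homology of the differential algebra
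\[
S\otimes\Lambda[u_2,\dots,u_n],\qquad \partial u_j=w_j(V),
\]
where each $u_j$ lies in the column $s=-1$. Let $J$ be the set of $j\in\{2,\dots,n\}$ with $w_j(V)=0$. This differential algebra is the tensor product of two factors. One is $\Lambda[u_j:j\in J]$, with zero differential. The other is the Koszul complex of the remaining classes. They form a regular sequence, so the homology of that complex is $S/I$, in column $0$ \cite[Corollary 4.5.4]{Wei}. Thus
\[
E_2\cong (S/I)\otimes\Lambda[u_j:j\in J].
\]
This algebra is generated by its columns $s=0$ and $s=-1$. For $r\ge2$, the differential $d_r$ sends those columns into columns with $s>0$, which vanish. Since each $d_r$ is a derivation, induction on $r$ shows that all differentials are zero. Hence $E_\infty^{0,*}=S/I$, and \eqref{eq:edge} gives the claim.
\end{proof}

\section{Crosses in dimension $2^k$}

In this section we prove that $w_{n-1}(\xi_n)\ne0$ for $n=2^k$. For $n=1$ the class is $w_0=1$. For $n=2$ the space $M_2$ is a circle, and going once around it rotates a cross by a right angle and exchanges its two lines. So $\xi_2$ is the M\"obius bundle and $w_1(\xi_2)\neq0$. From now on let $k\ge2$.

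Let $\Gamma=\Gamma_k$ be the group \eqref{eq:gamma}. For nonzero $a$ and $b$, the matrix $X_a$ is a product of $n/2$ transpositions, and $Z_b$ has $n/2$ diagonal entries equal to $-1$. As $n/2$ is even, $\Gamma\subset\SO_n$. The group $\Gamma$ preserves the cross $c_0$ formed by the coordinate axes. The orbit of $c_0$ therefore gives a map
\[
\eta\colon\SO_n/\Gamma\to M_n,\qquad \eta(g\Gamma)=gc_0 .
\]
The pullback $\eta^*\xi_n$ is the bundle $\SO_n\times_\Gamma W$, so
\begin{equation}\label{eq:pullback}
\eta^*w_{n-1}(\xi_n)=cl^*w_{n-1}(W).
\end{equation}
By Theorem \ref{thm:quillen} and Proposition \ref{pro:kernel}, the kernel of $cl^*$ is the ideal generated by $w_2(V),\dots,w_n(V)$. The nonvanishing of $w_{n-1}(\xi_n)$ is thus a consequence of the following proposition.

\begin{prop}\label{pro:notin}
The class $w_{n-1}(W)$ does not lie in the ideal $(w_2(V),\dots,w_n(V))$ of $H^*(B\Gamma)$.
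\end{prop}

\begin{proof}
Suppose that it does. Comparing degrees, we can write
\begin{equation}\label{eq:relation}
w_{n-1}(W)=\lambda\,w_{n-1}(V)+\sum_{j=2}^{n-2}z_j\,w_j(V)
\end{equation}
with $z_j\in H^{n-1-j}(B\Gamma)$ and $\lambda\in H^0(B\Gamma)=\F_2$. We restrict this relation to the two subgroups
\[
X=\{X_a:a\in\F_2^k\},\qquad Z=\{Z_b:b\in\F_2^k\},
\]
each isomorphic to $(\Z/2)^k$.

The group $Z$ acts on the line $\R\epsilon_v$ by the character $b\mapsto(-1)^{b\cdot v}$. Every character occurs once, so $V|_Z$ is the regular representation $\rho$. Since $Z$ fixes each axis, $W|_Z$ is trivial, and the left side of \eqref{eq:relation} restricts to zero. So $\lambda w_{n-1}(\rho)$ lies in the ideal generated by the lower classes of $\rho$. Lemma \ref{lem:dickson} gives $\lambda=0$.

The group $X$ permutes the basis $\epsilon_v$ simply transitively, so $V|_X$ is again $\rho$. This time $W|_X\oplus\R\cong\rho$, and the left side of \eqref{eq:relation} restricts to $w_{n-1}(\rho)$. Now $(1+\lambda)w_{n-1}(\rho)$ lies in the ideal generated by the lower classes. Lemma \ref{lem:dickson} gives $\lambda=1$, a contradiction.
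\end{proof}

\begin{ex}
In dimension four the result can be checked without Quillen's theorem or a spectral sequence. Identify $\R^4$ with the quaternions. The maps $y\mapsto py\bar q$, with $p,q$ in the quaternion group $Q_8$, are signed permutation matrices. The quotient of $\SO_4$ by this group is $S^3/Q_8\times S^3/Q_8$. The cohomology of each factor is
\[
H^*(S^3/Q_8)=\F_2[a,b]/(a^2+ab+b^2,\ a^2b+ab^2),
\]
where $a,b$ form a basis of the characters of $Q_8$ (see \cite[IV.2]{AM}). In this ring $a^2$ and $b^2$ are linearly independent. We use primes for the second factor. The pair $(p,q)$ permutes the four axes by the translation $pq\in Q_8/\{\pm1\}$. Hence $w_3(\xi_4)$ pulls back to
\[
(a+a')(b+b')(a+b+a'+b')=a^2b'+b^2a'+ab'^2+ba'^2\neq0 .
\]
\end{ex}

\begin{rem}\label{rem:abelian}
For $n=2^k\geq 2$, the class $w_{n-1}(\xi_n)$ pulls back to zero on $\Og_n/A$ for every elementary abelian $2$-subgroup $A\subset\cB_n$. If $A$ is not transitive on the axes, then $W$ has a nonzero fixed vector, and the claim is clear. If $A$ is transitive, then its diagonal elements are scalars. In that case $V\cong L\otimes\rho$ for a one-dimensional representation $L$, where $\rho=W\oplus\R$ is the regular representation of the image of $A$ in the symmetric group. Substituting $T=1+w_1(L)$ in \eqref{eq:dickson} gives $w_{n-1}(V)=d_0=w_{n-1}(W)$. This class vanishes on $\Og_n/A$, because the bundle associated with $V$ is trivial there.
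\end{rem}

\section{Crosses in other dimensions}

We now complete the proofs of Theorems \ref{thm:class} and \ref{thm:blocks}. The manifolds $M_n$ and $M_\bn$ are connected, because the groups by which we divide $\Og_n$ contain reflections.

\begin{proof}[Proof of Theorem \ref{thm:class}]
Powers of two were treated in the previous section. Suppose that $n$ is not a power of two, and let $m<n$ be the largest power of two dividing $n$. By Lucas' theorem, $\binom nm$ is odd. Thus the cover $M_{(m,n-m)}\to M_n$ has odd degree, and it is injective on mod $2$ cohomology by the transfer. The indicator function of the first group of lines is a nowhere vanishing section of the pullback of $\xi_n$. So $w_{n-1}(\xi_n)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
Block diagonal matrices define a map $M_{n_1}\times\dots\times M_{n_s}\to M_\bn$. It pulls $\xi_\bn$ back to the product bundle $\xi_{n_1}\times\dots\times\xi_{n_s}$. The top Stiefel--Whitney class of this product is
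\[
w_{n_1-1}(\xi_{n_1})\times\dots\times w_{n_s-1}(\xi_{n_s}),
\]
which is nonzero by Theorem \ref{thm:class} and the K\"unneth theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

For a cross $c$, let $e_1,\dots,e_n$ denote unit vectors spanning its lines. The maps $\Phi$ and the sections $\Psi$ below do not depend on the signs or the order of the $e_i$.

\subsection*{Part (1)}
Let $\Omega$ be a $C^1$ domain with $\chi(\Omega)$ odd. Using a partition of unity, choose a $C^1$ function $f\colon\R^n\to\R$ with the following properties:
\begin{itemize}
\item $f<0$ in the interior of $\Omega$, and $f>0$ outside $\Omega$;
\item $\nabla f\ne0$ on $\partial\Omega=f^{-1}(0)$;
\item $f(y)=|y|^2$ outside a compact set.
\end{itemize}
Then $f(y)\ge|y|^2-C$ for some constant $C>0$. For $x\in\R^n$, $r\ge0$ and a unit vector $e$, put
\[
p(x,r,e)=\frac{f(x+re)+f(x-re)}2,\qquad
q(x,r,e)=\frac12\int_{-1}^1\ip{\nabla f(x+tre)}{e}\,dt .
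\]
Both functions are continuous, $p$ is even in $e$, and $q$ is odd in $e$. For $r>0$ we have
\begin{equation}\label{eq:q}
q(x,r,e)=\frac{f(x+re)-f(x-re)}{2r}.
\end{equation}

Choose $R$ with $R^2>C$, and let $B\subset\R^{n+1}$ be the half ball $\{(x,r):r\ge0,\ |x|^2+r^2\le R^2\}$. Define $\Phi\colon B\times M_n\to\R^n\times\R$ by
\[
\Phi(x,r,c)=\Bigl(\sum_{i=1}^nq(x,r,e_i)\,e_i,\ \ \frac1n\sum_{i=1}^np(x,r,e_i)\Bigr).
\]
Let $\Psi(x,r,c)$ be the function that assigns $p(x,r,e_i)$ to the line $\R e_i$, taken modulo constants. This is a section of the pullback of $\xi_n$.

We check the hypotheses of Proposition \ref{pro:zero}. Since $p(x,r,e)\ge|x|^2+r^2-C$, the last coordinate of $\Phi$ is positive on the curved part of $\partial B$. On the flat part we have
\[
\Phi(x,0,c)=(\nabla f(x),f(x))\neq0 .
\]
Fix $c$, and consider the map $\Phi/|\Phi|\colon\partial B\to S^n$. The preimage of the closed lower hemisphere is $\Omega\times\{0\}$. The preimage of the equator is $\partial\Omega\times\{0\}$, where the map is the Gauss map. By excision, the degree of $\Phi/|\Phi|$ agrees up to sign with the degree of the Gauss map. By Proposition \ref{pro:hopf} it is $\pm\chi(\Omega)$, which is odd.

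Theorem \ref{thm:class} and Proposition \ref{pro:zero} now give a common zero $(x,r,c)$ of $\Phi$ and $\Psi$. It is not on $\partial B\times M_n$, so $r>0$. The numbers $p(x,r,e_i)$ are equal and have mean zero, so they all vanish. The numbers $q(x,r,e_i)$ vanish as well. By \eqref{eq:q}, we get $f(x\pm re_i)=0$ for every $i$. So the $2n$ points $x\pm re_i$ lie on $\partial\Omega$.

Finally, a $C^1$ embedded $(n-1)$-sphere bounds a $C^1$ domain with the homology of a point, by Alexander duality. This domain has Euler characteristic $1$, as does a convex body.

\subsection*{Part (2)}
Let $m_i^\pm=\mu(C_i^\pm)$ be the measures of the cones \eqref{eq:cones}. The cones cover $\R^n$, and their boundaries and overlaps lie in finitely many hyperplanes. Hence the $m_i^\pm$ sum to $1$, and they depend continuously on $x$ and the basis by dominated convergence. Define
\[
\Phi(x,c)=\sum_{i=1}^n(m_i^+-m_i^-)\,e_i ,
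\]
and let $\Psi(x,c)$ assign $m_i^++m_i^-$ to the line $\R e_i$, modulo constants.

For $y\in C_i^\pm$ we have $\ip{y-x}{\pm e_i}\ge|y-x|/\sqrt n$. It follows that
\[
\ip{-x}{\pm e_i}\ \ge\ |x|/\sqrt n-2|y| .
\]
We also have $\ip{-x}{\pm e_i}\ge-|x|$ in any case. Put $\theta=1/(4\sqrt n)$, and choose $R_0$ with $\mu\{|y|>R_0\}\le\theta$. Integrating over $y$, we find for $|x|\ge2\sqrt n\,R_0$ that
\[
\ip{-x}{\Phi(x,c)}\ \ge\ (1-\theta)\bigl(|x|/\sqrt n-2R_0\bigr)-\theta|x|\ \ge\ \frac{|x|}{2\sqrt n}-2R_0 .
\]
So on the boundary of a large ball $B$ centered at the origin, $\Phi(\cdot,c)$ is homotopic through nonvanishing maps to $x\mapsto-x$, and it has degree $\pm1$. By Theorem \ref{thm:class} and Proposition \ref{pro:zero}, $\Phi$ and $\Psi$ have a common zero. There $m_i^+=m_i^-$ for each $i$, and the sums $m_i^++m_i^-$ are all equal. Hence every cone has measure $1/(2n)$.

\subsection*{Part (3)}
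Let $K$ be a convex body with $C^1$ boundary, with support function $h$ and with the origin in its interior. Let $\bn=(n_1,\dots,n_s)$ list the powers of two in the binary expansion of $n$, so that $s=\alpha(n)$. For $x$ in the interior of $K$ and a unit vector $e$, let
\begin{equation}\label{eq:gauge}
\gamma_x(e)=\max_{|\nu|=1}\frac{\ip{\nu}{e}}{h(\nu)-\ip{\nu}{x}} .
\end{equation}
This is the reciprocal of the distance from $x$ to $\partial K$ in the direction $e$, and it is continuous in $(x,e)$. For $c\in M_\bn$ define
\[
\Phi(x,c)=\sum_{i=1}^n\bigl(\gamma_x(e_i)-\gamma_x(-e_i)\bigr)e_i .
\]
Let $\Psi(x,c)$ be the element of $\xi_\bn$ that assigns $\gamma_x(e_i)+\gamma_x(-e_i)$ to the line $\R e_i$.

We determine the behavior of $\Phi$ near $\partial K$. Let $\delta$ be the distance from $x$ to $\partial K$, and let $\nu_x$ be the outer unit normal at a nearest boundary point. Every denominator in \eqref{eq:gauge} is at least $\delta$, with equality for $\nu=\nu_x$. Fix $\varepsilon>0$. Each boundary point has a unique supporting hyperplane, which depends continuously on the point. By compactness, the denominators with $|\nu-\nu_x|\ge\varepsilon$ are therefore bounded below by a positive constant once $\delta$ is small. So for small $\delta$ we have, uniformly in $x$ and $e$,
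\[
\max(\ip{\nu_x}{e},0)\ \le\ \delta\,\gamma_x(e)\ \le\ \max(\ip{\nu_x}{e},0)+\varepsilon .
\]
Hence $\delta\,\Phi(x,c)-\nu_x\to0$ uniformly as $\delta\to0$.

Because the origin is interior to $K$, the number $\ip{\nu_x}{x}=h(\nu_x)-\delta$ is bounded below by a positive constant for small $\delta$. Take $B=tK$ with $t<1$ close to $1$. Then $\ip{\Phi(x,c)}{x}>0$ on $\partial B\times M_\bn$, so $\Phi(\cdot,c)$ has degree $1$ on $\partial B$. By Theorem \ref{thm:blocks} and Proposition \ref{pro:zero}, $\Phi$ and $\Psi$ have a common zero $(x,c)$. The vanishing of $\Phi$ says that $x$ is the midpoint of the $n$ chords through $x$ parallel to the lines of $c$. The vanishing of $\Psi$ then says that chords in the same group have the same length. There are $\alpha(n)$ groups. \qed

\end{document}
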